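\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}

\title[Circular law via a negative moment]{Circular law for block tridiagonal matrices via a negative moment of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a random block tridiagonal matrix with $n$ block rows, blocks of size $\ell$, and i.i.d.\ centered entries of variance $(3\ell)^{-1}$. Han proved, under density and moment assumptions, that $T$ obeys the circular law almost surely, however slowly $\ell$ grows with $n$. We give a short and elementary proof. Its main step bounds a negative moment of $\det(T-zI)$ in terms of the second moment, with a subexponential loss. The bound is obtained one row at a time: by the antisymmetry of the determinant, among any $r$ random rows of a block there is one whose exposure changes the second moment by a relative amount $O(r^{-1/2})$. The second moment is then evaluated by counting. The proof uses no singular values, transfer matrices or higher moments of the determinant. It needs only four moments of the entries and no relation between the growth rates of $n$ and $\ell$.
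\end{abstract}

\maketitle

\section{Introduction}

The empirical spectral distribution of an $N\times N$ matrix $A$ is the probability measure $\mu_A$ that gives mass $1/N$ to each eigenvalue, counted with multiplicity. If the entries of $\sqrt N A$ are independent copies of a centered variable of variance one, then $\mu_A$ tends to the uniform measure on the unit disk. This is the circular law, which goes back to Girko \cite{Girko} and Bai \cite{Bai} and was proved in this generality by Tao and Vu \cite{TaoVu}; see the survey \cite{BC}. The usual proofs express $\log|\det(A-zI)|$ through the singular values of $A-zI$, and most of the work concerns the smallest ones.

For a band matrix of bandwidth $W$ this step is much harder, since the available lower bounds on the least singular value decay exponentially in $N/W$. Jain, Jana, Luh and O'Rourke \cite{JJLO} and Tikhomirov \cite{Tikhomirov} reached bandwidths $W\ge N^{1-c}$ with a small $c>0$. Han \cite{Han25} was the first to allow $W$ to diverge arbitrarily slowly, for the block tridiagonal model, and he later treated periodic models in \cite{Han26}. Both papers use products of transfer matrices to reduce a long band to short ones, whose singular values can be controlled. Han and Song \cite{HanSong} then introduced a simpler method, valid for general variance profiles, which compares the determinant with its second moment.

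In this paper we reprove the main theorem of \cite{Han25}. We follow Han and Song in comparing the determinant with its second moment, but we obtain the comparison by a different and more direct argument. No result of random matrix theory is used.

\subsection{Model and main result}

Let $\mu_c$ denote the uniform probability measure on the unit disk. Throughout the paper $\zeta$ is a real or complex random variable such that
\begin{equation}\label{assumption}
\begin{gathered}
\E\zeta=0,\qquad \E|\zeta|^2=1,\qquad \E|\zeta|^4<\infty,\\
\text{at least one of $\Re\zeta$, $\Im\zeta$ has a density on $\mathbb R$ bounded by $L$.}
\end{gathered}
\end{equation}
For integers $n\ge2$ and $\ell\ge1$, put $N=n\ell$ and define the $N\times N$ matrix
\begin{equation}\label{model}
T=\begin{bmatrix}
A_1&B_1&&\\
C_2&A_2&\ddots&\\
&\ddots&\ddots&B_{n-1}\\
&&C_n&A_n
\end{bmatrix},
\end{equation}
where the entries of the $\ell\times\ell$ blocks $A_a,B_a,C_a$ are independent copies of $(3\ell)^{-1/2}\zeta$. The letter $C$ without a subscript denotes a constant that depends only on $L$ and $\E|\zeta|^4$ and may change from line to line.

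\begin{theorem}\label{main}
Assume \eqref{assumption}. For every smooth compactly supported $f:\CC\to\mathbb R$ and every $t>0$,
\begin{equation}\label{quantitative}
\PP\left(\left|\int f\,d\mu_T-\int f\,d\mu_c\right|>\|\Delta f\|_{L^1}\Big(\frac Cn+\frac C{\ell^{1/4}}+t\Big)\right)\le 2e^{-Nt}.
\end{equation}
Consequently, if $\ell=\ell_n\to\infty$ as $n\to\infty$, then $\mu_T$ converges weakly to $\mu_c$ almost surely, for any realization of these matrices on one probability space.
\end{theorem}

This contains \cite[Theorem 1.1]{Han25}. That theorem assumes in addition that $\zeta$ has moments of all orders, that $\Re\zeta$ and $\Im\zeta$ are independent, and that $n\ge\ell_n^d$ for some $d>0$.

\begin{remark}(The entry law)
The fourth moment is used only in \eqref{variance}, and the density only in \eqref{density}.
\end{remark}

\begin{remark}(The block structure)
Our argument relies on the fact that the $\ell$ rows of a block row have the same distribution. The results of \cite{HanSong} need no such structure, and they require only two moments. The variance profile of $T$ is not doubly stochastic, so \cite[Theorem 1.1]{HanSong} does not apply to it as stated. However, the almost sure convergence in Theorem \ref{main} also follows from the general criterion \cite[Corollary 1.5]{HanSong} combined with Proposition \ref{second} below. The contribution of the present paper is the proof.
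\end{remark}

\subsection{A short outline of the proof}

Write $D(z)=\det(T-zI)$. We have to show that $N^{-1}\log|D(z)|$ is close to the logarithmic potential of $\mu_c$. A count of permutations shows that $(\E|D(z)|^2)^{1/2}$ has the required size, and by Markov's inequality $|D(z)|$ is rarely much larger. The difficulty is to show that it is rarely much smaller.

Han and Song do this in several steps; see \cite[Section 1.2]{HanSong}. They replace the entry law by a bounded smoothed one with vanishing third moments, bound the fourth moment of the determinant by analyzing alternating cycles in pairs of matchings, combine the Paley--Zygmund inequality with a concentration inequality for the log determinant, and return to the original law by row replacement. To evaluate the second moment for doubly stochastic profiles, they use Gurvits' permanent inequality and a regularized trace computation for a Gaussian matrix.

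None of these steps is needed here, because we bound $\E|D(z)|^{-1/4}$ directly. We expose the rows one at a time and follow the conditional expectation of $|D(z)|^2$. As a function of the next row $\xi$ it has the form $\|\phi_0+\Phi\xi\|^2$, and it stays near its mean if the linear map $\Phi$ has small operator norm. The main observation is Lemma \ref{exclusion}: if $r$ rows of a block are still unexposed, then for one of them $\|\Phi\|^2$ is at most $1/r$ times the mean. Exposing such a row at each step, we lose only a factor $e^{o(\ell)}$ per block.

Some of the ingredients are classical. Barvinok \cite{Barvinok} followed conditional second moments row by row in his analysis of the Gaussian permanent estimator, losing a constant factor per row. For an unshifted i.i.d.\ matrix, the gain $1/r$ is the familiar concentration of the distance from a row to a subspace of codimension $r$; see for instance \cite{NguyenVu}. The inequality behind Lemma \ref{exclusion}, Fact \ref{pauli}, is the Pauli exclusion principle in the form of a bound on the one-particle density matrix \cite{Coleman}.

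\medskip
\noindent\textbf{Logical dependence.}
Section \ref{structure} deduces Theorem \ref{main} from two estimates, Theorem \ref{negative} and Proposition \ref{second}. They are proved, independently of each other, in Sections \ref{secnegative} and \ref{secsecond}.

\section{Proof of circular law: reduction to two moment estimates}\label{structure}

The logarithmic potential of $\mu_c$ is
\[
\UU(z)=\int\log|z-w|\,d\mu_c(w)=\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|>1.\end{cases}
\]
We use the convention $0^{-s}=\infty$ for $s>0$.

\begin{theorem}\label{negative}
For every deterministic matrix $M\in\CC^{N\times N}$,
\[
\E|\det(M+T)|^{-1/4}\le \exp(Cn\ell^{3/4})\,\big(\E|\det(M+T)|^2\big)^{-1/8}.
\]
\end{theorem}

\begin{proposition}\label{second}
For every $z\in\CC$,
\[
\big|\log\E|D(z)|^2-2N\UU(z)\big|\le C\big(\ell+n\log(\ell+1)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
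Put $\varepsilon=n^{-1}+\ell^{-1/4}$ and $h(z)=\log|D(z)|-N\UU(z)$. Since $N\varepsilon=\ell+n\ell^{3/4}$, Proposition \ref{second} gives $|\log\E e^{2h(z)}|\le CN\varepsilon$. By Jensen's inequality and by Theorem \ref{negative} with $M=-zI$, respectively,
\[
\E e^{h(z)/4}\le\big(\E e^{2h(z)}\big)^{1/8},\qquad
\E e^{-h(z)/4}\le e^{CN\varepsilon}\big(\E e^{2h(z)}\big)^{-1/8}.
\]
Adding the two bounds, we get
\begin{equation}\label{exponential}
\E e^{|h(z)|/4}\le 2e^{CN\varepsilon}\qquad\text{for all }z\in\CC.
\end{equation}

We may assume that $f\ne0$, and normalize it so that $d\nu=|\Delta f(z)|\,d^2z$ is a probability measure. Green's formula $f(w)=\frac1{2\pi}\int\Delta f(z)\log|z-w|\,d^2z$, integrated against $\mu_T-\mu_c$, gives
\[
X:=N\left|\int f\,d\mu_T-\int f\,d\mu_c\right|
=\frac1{2\pi}\left|\int\Delta f(z)\,h(z)\,d^2z\right|\le\int\frac{|h|}4\,d\nu .
\]
By Jensen's inequality for $\nu$, Tonelli's theorem and \eqref{exponential}, we have $\E e^X\le2e^{CN\varepsilon}$. Markov's inequality now gives \eqref{quantitative}.

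If $\ell_n\to\infty$, then $\varepsilon\to0$, and $e^{-Nt}\le e^{-nt}$ is summable in $n$ for each $t>0$. By the Borel--Cantelli lemma, $\int f\,d\mu_T\to\int f\,d\mu_c$ almost surely. Apply this to a countable family of test functions that is dense in $C_0(\CC)$. Then almost surely $\mu_T\to\mu_c$ vaguely, and hence weakly, since $\mu_c$ is a probability measure.
\end{proof}

\section{Negative moment of the determinant}\label{secnegative}

In this section we prove Theorem \ref{negative}. The proof is an induction on the number of random rows, so we consider a larger family of determinants. Let $\Lambda_a=\{(a-1)\ell+1,\dots,a\ell\}$ be the $a$-th block of indices. For $R\subset[N]=\{1,\dots,N\}$, let $T_R$ be the matrix $T$ with all rows outside $R$ replaced by zero. For deterministic $M$, put
\begin{equation}\label{defF}
F=\det(M+T_R).
\end{equation}
This is a linear combination of products of distinct entries of $T$, so it is square integrable.

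\subsection{An exclusion principle for the rows of a block}

\begin{fact}\label{pauli}
Let $\xi_1,\dots,\xi_k$ be independent random vectors in $\CC^m$ with $\E\xi_i\xi_i^*=I_m$, and let $\omega$ be an alternating $k$-linear form on $\CC^m$, where $k\ge1$. Then for every unit vector $v\in\CC^m$,
\[
\E|\omega(v,\xi_2,\dots,\xi_k)|^2\le\frac1k\,\E|\omega(\xi_1,\dots,\xi_k)|^2 .
\]
\end{fact}

\begin{proof}
Complete $u_1=v$ to an orthonormal basis $u_1,\dots,u_m$. The coordinates of each $\xi_i$ in this basis are orthonormal in $L^2(\PP)$. By multilinearity and independence,
\[
\E|\omega(\xi_1,\dots,\xi_k)|^2=\sum_{j_1,\dots,j_k}|\omega(u_{j_1},\dots,u_{j_k})|^2
=k!\sum_{j_1<\dots<j_k}|\omega(u_{j_1},\dots,u_{j_k})|^2 ,
\]
where the second equality holds because $\omega$ is alternating. In the same way, $\E|\omega(v,\xi_2,\dots,\xi_k)|^2$ equals $(k-1)!$ times the part of the last sum in which $j_1=1$.
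\end{proof}

Fix a block $a$ and let $G=R\cap\Lambda_a$. The rows of $T$ indexed by $G$ have their random entries in the same $m\le3\ell$ columns. Write the random entries of row $i$ as $(3\ell)^{-1/2}\xi_i$, so that $\xi_i\in\CC^m$ consists of independent copies of $\zeta$. Since $F$ is affine in $\xi_i$, the formula
\[
\Phi_iv=F|_{\xi_i=v}-F|_{\xi_i=0}
\]
defines a linear map $\Phi_i:\CC^m\to L^2(\PP)$, whose values are functions of the other rows. Its operator norm $\|\Phi_i\|$ is a deterministic number.

\begin{lemma}\label{exclusion}
We have $\sum_{i\in G}\|\Phi_i\|^2\le\E|F|^2$.
\end{lemma}

\begin{proof}
Expand the determinant by linearity in the rows of $G$. This gives $F=\sum_{J\subset G}F_J$, where $F_J$ takes the rows in $J$ from $T$, the rows in $G\setminus J$ from $M$, and the rows outside $G$ from $M+T_R$. Accordingly, for $i\in G$,
\[
F=\sum_{J\subset G}F_J,\qquad \Phi_iv=\sum_{J\ni i}F_J|_{\xi_i=v}.
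\]
Both sums are orthogonal in $L^2(\PP)$. Indeed, if $j\in J\setminus J'$, then the term indexed by $J$ is linear in the centered vector $\xi_j$, while the term indexed by $J'$ does not involve $\xi_j$.

When the rows outside $G$ are fixed, $F_J$ is a multilinear form in $(\xi_j)_{j\in J}$. It is alternating, because two equal arguments produce two equal rows. Apply Fact \ref{pauli} conditionally on the rows outside $G$, with $\xi_i$ as the first argument. For every unit vector $v$ we obtain
\[
\E|\Phi_iv|^2=\sum_{J\ni i}\E\big|F_J|_{\xi_i=v}\big|^2\le\sum_{J\ni i}\frac{\E|F_J|^2}{|J|}.
\]
The right side does not depend on $v$, so it bounds $\|\Phi_i\|^2$. When we sum over $i\in G$, each nonempty $J$ occurs $|J|$ times, and the total is at most $\sum_J\E|F_J|^2=\E|F|^2$.
\end{proof}

\subsection{Exposing one row}

\begin{lemma}\label{onerow}
Let $\xi=(\zeta_1,\dots,\zeta_m)$ consist of independent copies of $\zeta$. Let $H$ be a complex Hilbert space, $\phi_0\in H$, and $\Phi:\CC^m\to H$ a linear map. If $Q=\|\phi_0+\Phi\xi\|^2$ has mean one, then
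\[
\E Q^{-1/8}\le 1+Cm^{1/8}\|\Phi\|^{3/4}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\|\Phi\|$. We may assume $\delta>0$, since otherwise $Q=1$. Let $\phi_1,\dots,\phi_m$ be the images under $\Phi$ of the standard basis vectors, and put $\zeta_0=1$. Then $Q=\|\sum_{j=0}^m\zeta_j\phi_j\|^2$ and $\sum_{j=0}^m\|\phi_j\|^2=\E Q=1$.

\smallskip\noindent\textbf{Step 1: the variance.}
Let $g_{jk}=\langle\phi_j,\phi_k\rangle$, where the inner product is linear in the first argument. Then
\[
\sum_{k=0}^m\sum_{j=1}^m|g_{jk}|^2=\sum_{k=0}^m\|\Phi^*\phi_k\|^2\le\delta^2,
\]
and
\[
Q-1=2\Re\sum_{0\le k<j\le m}g_{jk}\zeta_j\overline{\zeta_k}+\sum_{j=1}^mg_{jj}\big(|\zeta_j|^2-1\big).
\]
The variables $\zeta_j\overline{\zeta_k}$ with $0\le k<j\le m$ are orthonormal, and the terms of the last sum are independent and centered. Hence
\begin{equation}\label{variance}
\big(\E|Q-1|^2\big)^{1/2}\le\big(2+(\E|\zeta|^4)^{1/2}\big)\delta .
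\end{equation}

\smallskip\noindent\textbf{Step 2: a crude negative moment.}
Bounding a modulus from below by the absolute value of its real or imaginary part, we get from \eqref{assumption} that
\begin{equation}\label{density}
\sup_{w\in\CC}\E|\zeta-w|^{-1/2}\le1+L\int_{-1}^1|x|^{-1/2}\,dx=1+4L .
\end{equation}
Since $\delta^2\le\sum_{j=1}^m\|\phi_j\|^2$, there is a $j\ge1$ with $\|\phi_j\|\ge\delta m^{-1/2}$. Projecting onto $\phi_j$ gives $Q^{1/2}\ge\|\phi_j\|\,|\zeta_j-w|$, where $w=-\sum_{k\ne j}\zeta_kg_{kj}/g_{jj}$ is independent of $\zeta_j$. Thus $Q>0$ almost surely, and
\begin{equation}\label{crude}
\E Q^{-1/4}\le(1+4L)\,m^{1/4}\delta^{-1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 3: conclusion.}
For $q>0$ we have $1-q^{1/8}\le|1-q|$, that is, $q^{-1/8}\le1+|q-1|\,q^{-1/8}$. By the Cauchy--Schwarz inequality, \eqref{variance} and \eqref{crude},
\[
\E Q^{-1/8}\le1+\big(\E|Q-1|^2\big)^{1/2}\big(\E Q^{-1/4}\big)^{1/2}\le1+Cm^{1/8}\delta^{3/4}.\qedhere
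\]
\end{proof}

\subsection{Back to the full determinant}

\begin{proof}[Proof of Theorem \ref{negative}]
With $C$ the constant of Lemma \ref{onerow}, define
\[
\kappa_r=1+C(3\ell)^{1/8}r^{-3/8},\qquad K(R)=\prod_{a=1}^n\ \prod_{r=1}^{|R\cap\Lambda_a|}\kappa_r .
\]
We show by induction on $|R|$ that, for every deterministic $M$, the determinant \eqref{defF} satisfies
\begin{equation}\label{induction}
\E|F|^{-1/4}\le K(R)\,Z^{-1/8},\qquad\text{where } Z=\E|F|^2 .
\end{equation}
If $R$ is empty, then $F$ is deterministic and equality holds. If $Z=0$, the right side is infinite. Otherwise choose a block $a$ with $r=|R\cap\Lambda_a|\ge1$. By Lemma \ref{exclusion}, some $i\in R\cap\Lambda_a$ satisfies $\|\Phi_i\|^2\le Z/r$.

Condition on $\xi_i$, and apply the induction hypothesis to the set $R\setminus\{i\}$ and the matrix $M+T_{\{i\}}$. This gives
\[
\E\big[|F|^{-1/4}\,\big|\,\xi_i\big]\le K(R\setminus\{i\})\,Z^{-1/8}Q^{-1/8},\qquad
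\text{where } Q=Z^{-1}\E\big[|F|^2\,\big|\,\xi_i\big].
\]
The variable $Q$ has mean one. By the independence of the rows, it has the form required in Lemma \ref{onerow}, with
\[
H=L^2(\PP),\qquad \phi_0=Z^{-1/2}F|_{\xi_i=0},\qquad \Phi=Z^{-1/2}\Phi_i .
\]
Here $m\le3\ell$ and $\|\Phi\|\le r^{-1/2}$, so $\E Q^{-1/8}\le\kappa_r$. As $K(R)=\kappa_rK(R\setminus\{i\})$, taking expectations proves \eqref{induction}.

Finally take $R=[N]$. Since $\sum_{r=1}^\ell r^{-3/8}\le2\ell^{5/8}$, we have
\[
\log K([N])\le n\sum_{r=1}^\ell(\kappa_r-1)\le Cn\ell^{3/4}.\qedhere
\]
\end{proof}

\section{Second moment of the determinant}\label{secsecond}

In this section we prove Proposition \ref{second}. The starting identity \eqref{permanent} expresses the second moment as a permanent. For $z=0$ it goes back to Godsil and Gutman \cite{GG}, and the shifted form is the one used in \cite{HanSong}. For the block tridiagonal profile, the permanent is comparable to the $n$-th power of a quantity attached to a single block.

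\subsection{The weight of a single block}

Put $q=|z|^2$ and, with $0^0=1$, define
\[
w_r=\binom\ell r\,r!\,\ell^{-r}q^{\ell-r}\quad(0\le r\le\ell),\qquad w_*=\max_{0\le r\le\ell}w_r .
\]

\begin{fact}\label{weight}
We have $(4\ell)^{-1}\le w_*\,e^{-2\ell\UU(z)}\le e\ell$.
\end{fact}

\begin{proof}
Note that $w_{\ell-j}=\frac{\ell!}{\ell^\ell}\frac{(\ell q)^j}{j!}$. If $q\ge1$, this is nondecreasing for $0\le j\le\ell$, so $w_*=q^\ell=e^{2\ell\UU(z)}$. If $q<1$, let $Y$ be a Poisson variable of mean $\ell q$. Then
\[
w_{\ell-j}\,e^{-2\ell\UU(z)}=\frac{\ell!\,e^\ell}{\ell^\ell}\,\PP(Y=j).
\]
The first factor lies in $[1,e\ell]$ by Stirling's bounds. The largest atom of $Y$ is at $j=\lfloor\ell q\rfloor\le\ell$. Its mass lies in $[(4\ell)^{-1},1]$, because $\PP(Y<2\ell)\ge1/2$ by Markov's inequality.
\end{proof}

\subsection{Counting permutations}

\begin{proof}[Proof of Proposition \ref{second}]
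Call a permutation $\pi$ of a set $J\subset[N]$ \emph{admissible} if $i$ and $\pi(i)$ lie in equal or adjacent blocks for all $i\in J$. Let $p(J)$ be the number of such permutations, with $p(\emptyset)=1$. In the expansion
\[
D(z)=\sum_{J\subset[N]}(-z)^{N-|J|}\sum_{\pi\text{ admissible on }J}\operatorname{sgn}(\pi)\prod_{i\in J}T_{i,\pi(i)},
\]
different pairs $(J,\pi)$ use different sets of entries. The entries are independent and centered, so the terms are orthogonal and
\begin{equation}\label{permanent}
\E|D(z)|^2=\sum_{J\subset[N]}q^{N-|J|}(3\ell)^{-|J|}p(J).
\end{equation}

Place $r_a$ particles at each site $a\in[n]$, and let all particles take independent steps, uniform on $\{-1,0,1\}$. Let $\theta(r_1,\dots,r_n)$ be the probability that each site $a\in[n]$ again holds $r_a$ particles. Suppose that $|J\cap\Lambda_a|=r_a$ for all $a$. To specify an admissible permutation of $J$, we first choose the block of $\pi(i)$ for each $i\in J$, in such a way that block $a$ receives exactly $r_a$ indices. There are $3^{|J|}\theta(r_1,\dots,r_n)$ such choices. We then choose, for each $a$, one of the $r_a!$ bijections from these indices to $J\cap\Lambda_a$. As there are $\prod_a\binom\ell{r_a}$ possible sets $J$, equation \eqref{permanent} becomes
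\begin{equation}\label{particles}
\E|D(z)|^2=\sum_{0\le r_1,\dots,r_n\le\ell}\theta(r_1,\dots,r_n)\prod_{a=1}^nw_{r_a}.
\end{equation}
Since $\theta\le1$, this is at most $(\ell+1)^nw_*^n$.

For the lower bound, choose $r$ with $w_r=w_*$ and keep only the term $r_1=\dots=r_n=r$ in \eqref{particles}. Put $k=\lfloor r/3\rfloor$. The occupation numbers are preserved if every site sends exactly $k$ particles to each of its neighbors in $[n]$ and keeps the rest. At each of the two end sites this has probability at least $3^{-\ell}$. At an interior site it has probability
\[
3^{-r}\frac{r!}{k!\,k!\,(r-2k)!}\ge3^{-3k-2}\frac{(3k)!}{(k!)^3}\ge\frac1{9(\ell+1)^2}.
\]
The first inequality uses $3k\le r\le3k+2$. The second holds because $(3k)!/(k!)^3$ is the largest of at most $(\ell+1)^2$ trinomial coefficients whose sum is $3^{3k}$. Different sites are independent, so altogether
\[
9^{-\ell}\left(\frac{w_*}{9(\ell+1)^2}\right)^n\le\E|D(z)|^2\le\big((\ell+1)w_*\big)^n .
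\]
Taking logarithms and applying Fact \ref{weight} proves the proposition.
\end{proof}

\end{document}
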